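# A Short Proof of the Recognition Theorem for Graded Lie Algebras in Prime Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Recognition Theorem of Kac and of Benkart, Gregory and Premet, in every characteristic $p>3$. The local part of the algebra is found by testing pairs of weight vectors against the Cartan matrices of rank two. Two brief computations with derivations then control the remaining components.

## Introduction

This paper proves the following result, known as the Recognition Theorem.

**Main Theorem.** *Let $\mathbb F$ be algebraically closed of characteristic $p>3$, and let $\mathfrak g=\bigoplus_{j=-q}^r\mathfrak g_j$ be a finite-dimensional graded Lie algebra over $\mathbb F$ with these properties:*

- (a) *$\mathfrak g_0$ is a direct sum of ideals that are abelian, classical simple, or isomorphic to $\mathfrak{gl}_n$, $\mathfrak{sl}_n$ or $\mathfrak{pgl}_n$ with $p\mid n$;*
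- (b) *$\mathfrak g_0$ acts irreducibly on $\mathfrak g_{-1}$;*
- (c) *no nonzero element of $\mathfrak g_{\ge0}$ centralizes $\mathfrak g_{-1}$;*
- (d) *no nonzero element of $\mathfrak g_{\le0}$ centralizes $\mathfrak g_1$.*

*Then, up to graded isomorphism, $\mathfrak g$ is*

1. *a classical simple Lie algebra with a standard grading,*
2. *$\mathfrak{pgl}_m$, $p\mid m$, with a standard grading,*
3. *a Lie algebra of Cartan type with the natural grading or its reverse, or*
4. *a Melikyan algebra ($p=5$) with the natural grading or its reverse.*

The theorem is a principal tool in the classification of the simple modular Lie algebras; see [PS]. It goes back to Kac [K2], who adapted his methods from characteristic zero [K1] and assumed that $\mathfrak g_{-1}$ is restricted. Benkart and Gregory [BG] addressed that assumption for $p>5$. The first complete proof, and the only one we know, is the memoir of Benkart, Gregory and Premet [BGP].

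Our proof keeps Kac's plan of bracketing a highest vector of $\mathfrak g_{-1}$ with a lowest vector of $\mathfrak g_1$. It is shorter than [BGP] for four reasons.

- A single test on $2\times2$ matrices (Theorem 1.1) supplies the obstructions. It also proves restrictedness directly, with no reduction to depth one.
- We degenerate $\mathfrak g_1$ to a module for an algebraic torus and examine only the vertices of its weight polytope. This replaces the lists of weights and tensor product decompositions in [BGP, Ch. 4].
- Classical algebras are recognized from their Cartan matrices, so the automorphism group analysis of [BGP, §3.4] is not needed.
- In the Cartan type case, the negative part is determined by calculating with vector fields of rank one.

Several ingredients come from earlier work, although we prove all of them.

- Theorem 1.1 is essentially the classification of contragredient Lie algebras for $p>3$ by Kac and Weisfeiler [K2, WK]; see also [BGL]. The use of reflections is standard there. The idea of reflecting until a matrix of finite type appears comes from Weyl groupoids [CH], [HV, Cor. 3.2].
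- Lemma 1.2 and Proposition 3.2 go back to Kac and appear in [BGP, §§4.2–4.3]. The proof of the lemma and several test vectors for the proposition are taken from there.
- Inverting a root vector and moving the Cartan subalgebra, as in Proposition 3.1, are used for depth one in [BGP, §§1.11–1.12].
- The degenerate situation of Lemma 3.8 was studied in [W] and [GK].
- Lemma 4.1 shortens an argument of [BGP, §3.5]. Proposition 2.2 is a form of Kuznetsov's theorem [Ku].

Apart from textbook material, we quote one result, Theorem 2.1. It identifies an algebra whose nonpositive part is already known to be that of an algebra of Cartan type. The memoir also takes it from the literature [BGP, §2.12]. No result of [BGP] is assumed.

Section 1 proves the test, and Section 2 describes the algebras in the conclusion. Section 3 determines the local part. Sections 4 and 5 treat the contragredient and noncontragredient cases.

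## 1. Graded Lie Algebras

### 1.1. Conventions

Conditions (c) and (d) are called *transitivity* and *1-transitivity*. We write $\mathfrak g_+$ and $\mathfrak g_-$ for the positive and negative parts of $\mathfrak g$. The *local part* is $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, and $\widehat{\mathfrak g}$ is the subalgebra it generates. Then $\widehat{\mathfrak g}_\pm$ is generated by $\mathfrak g_{\pm1}$, and $\widehat{\mathfrak g}_-\oplus\mathfrak g_{\ge0}$ is a subalgebra.

A graded algebra is *minimal* if its local part generates it and meets every nonzero graded ideal. An isomorphism between the local parts of two minimal algebras extends to the algebras [K1]. Under (c) and (d), $\widehat{\mathfrak g}$ is minimal.

Capital letters denote adjoint maps, so $E_i=\operatorname{ad}e_i$ and $F_i=\operatorname{ad}f_i$.

### 1.2. Nil systems

A *nil system* $(e_i;f_i)_{i\in I}$ with matrix $A=(a_{ij})$ is a finite family of nonzero elements of a Lie algebra satisfying
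$$[e_i,f_j]=\delta_{ij}h_i,\qquad [h_i,e_j]=a_{ij}e_j,\qquad [h_i,f_j]=-a_{ij}f_j,$$
such that the $e_i$ generate a nilpotent subalgebra and so do the $f_i$. Rescaling $e_i$ rescales row $i$ of $A$.

**Theorem 1.1.** *Let $A$ be the matrix of a nil system.*

(i) *If $|I|=2$ and neither row of $A$ is zero, then $a_{11}a_{22}\ne0$ and*
$$\Big(-\frac{2a_{12}}{a_{11}},\,-\frac{2a_{21}}{a_{22}}\Big)\in\mathcal C:=\{(0,0),(1,1),(1,2),(2,1),(1,3),(3,1)\}.$$
*In particular $\det A\neq0$.*

(ii) *If $a_{ii}=2$ for all $i$, then $A$ is the reduction modulo $p$ of a Cartan matrix of finite type.*

**Proof.** *A finite-dimensional model.* Let $\mathfrak h=\mathbb F^I$, with coordinate functions $\alpha_j$, and regard the $i$th row of $A$ as an element $h_i\in\mathfrak h$. Consider the Lie algebra generated by $\mathfrak h$ and symbols $e_i,f_i$, subject to
$$[\mathfrak h,\mathfrak h]=0,\quad [e_i,f_j]=\delta_{ij}h_i,\quad [h,e_j]=\alpha_j(h)e_j,\quad [h,f_j]=-\alpha_j(h)f_j .$$
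It is $\mathbb Z^I$-graded and has the usual triangular decomposition. Let $\mathfrak a$ be its quotient by the largest graded ideal meeting $\mathfrak h$ trivially.

A commutator of $N$ of the $e_i$ vanishes in $\mathfrak a$ if every product of $N$ operators $F_j$ kills it. Applying such a product gives a sum $\sum t_ih_i$ whose coefficients depend only on $A$. For large $N$ this sum vanishes in the given nil system. Then $\sum t_ia_{ij}=0$ for all $j$, so it vanishes in $\mathfrak h$ too. The same holds for commutators of the $f_i$. Hence $\dim\mathfrak a<\infty$.

*Reflections.* A *base* is a nil system of homogeneous elements that generates $\mathfrak a$ together with $\mathfrak h$, such that the degrees $\deg e_i=-\deg f_i$ form a basis of $\mathbb Z^I$. Each base gives a triangular decomposition. A homogeneous element of its positive part that is killed by all the $F_i$ generates an ideal missing $\mathfrak h$, and so is zero.

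Fix a base and an index $i$ such that $a_{ij}=0$ implies $a_{ji}=0$. For $j\ne i$ put $\mu_k=k\big(a_{ij}+\frac{k-1}2a_{ii}\big)$. Induction on $k\geq1$ gives
$$F_iE_i^ke_j=-\mu_kE_i^{k-1}e_j,\qquad [E_i^ke_j,F_i^kf_j]=\mu_2\cdots\mu_k\,(a_{ij}h_j+k\,a_{ji}h_i).\tag{1.1}$$
Let $c=c_{ij}\le p-1$ be the least integer $c\ge0$ with $\mu_{c+1}=0$. Then $E_i^{c+1}e_j$ is killed by every $F_l$, so it is zero, while $F_i^cE_i^ce_j$ is a nonzero multiple of $e_j$. The same holds with $e$ and $f$ interchanged. Thus
$$e_i'=f_i,\qquad f_i'=e_i,\qquad e_j'=E_i^{c_{ij}}e_j,\qquad f_j'=F_i^{c_{ij}}f_j$$
is again a base, the *reflection* at $i$. It has $a_{ii}'=a_{ii}$ and $a_{ij}'=-(a_{ij}+c_{ij}a_{ii})$. By (1.1), $a_{ji}'$ equals $a_{ji}a_{ij}'$ up to a nonzero factor.

Call row $i$ *rational* if $a_{ii}\ne0$ and every $a_{ij}$ lies in $\mathbb F_pa_{ii}$. In that case normalize $a_{ii}=2$. Then $c_{ij}\equiv-a_{ij}$, and (1.1) shows that the new weights and, up to scalars, the new $h_j$ are the images of the old ones under $h\mapsto h-\alpha_i(h)h_i$. So *reflection at a rational row only rescales the rows of $A$.*

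*Proof of* (i). Suppose first that $a_{12}a_{21}\ne0$. If row $i$ is rational, then $a_{ij}'=a_{ij}$. If it is not, then $c_{ij}=p-1$ and $a_{ij}'\notin\mathbb F_pa_{ii}$. So reflection at $i$ preserves the condition $a_{12}a_{21}\ne0$, the number $c_{ij}\geq 1$, and whether row $i$ is rational.

Reflect alternately at the two indices. The $k$th base has degrees $\{-\beta_{k-1},\beta_k\}$, where $\beta_{k+1}=c_k\beta_k-\beta_{k-1}$. The two numbers $c_{ij}$ of the $(k+1)$st base are $c_k$ and $c_{k+1}$.

Assume that $c_kc_{k+1}\ge4$ for all $k$. Let $b_k$ be the coefficient of $\beta_1$ when $\beta_k$ is expressed in the basis $\beta_0,\beta_1$. Induction gives $b_{k+1}>\frac12c_kb_k>0$ for $k\ge1$, so $b_{k+2}>b_k$. This contradicts $\dim\mathfrak a<\infty$.

Hence some base has $c_{12}c_{21}\le3$. Since $3<p-1$, both of its rows are rational and it satisfies (i). The reflection that produced it was therefore at a rational row. Working backwards, we see that $A$ satisfies (i).

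If $a_{12}=a_{21}=0$, there is nothing to prove. Suppose finally that $a_{12}=0\ne a_{21}$, so that $a_{11}\neq0$. Then $(e_1,[e_1,e_2];f_1,[f_1,f_2])$ is a nil system. By (1.1) its rows are nonzero multiples of $(1,1)$, contrary to the first case.

*Proof of* (ii). By (i), all rows are rational and $A$ is the reduction of the generalized Cartan matrix with off-diagonal entries $-c_{ij}$. Reflections preserve this matrix, so all its real roots occur as degrees in $\mathfrak a$. There are thus finitely many of them, and the matrix has finite type [K3, Prop. 4.9]. ∎

### 1.3. A lemma on three-dimensional subalgebras

**Lemma 1.2.** *In a finite-dimensional graded Lie algebra, let $(e,h,f)$ be a homogeneous $\mathfrak{sl}_2$-triple. Let $x,y$ be homogeneous eigenvectors of $\operatorname{ad}h$ with*
$$[x,y]\in\mathbb F^\times f,\qquad [e,x]=0=[f,y],\qquad [h,x]=\lambda x .$$
*If $\deg x\ne0$ and $\deg x\cdot\deg f\ge0$, then $\lambda\in\{0,1\}$.*

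**Proof.** We may assume $[x,y]=f$. Then $[x,E^ky]=E^kf$ and $[F^kx,y]=0$ for $k\ge1$. Together with $EF^kx=k(\lambda-k+1)F^{k-1}x$, this gives
$$[x,Ey]=h,\qquad [x,E^3y]=0=[F^2x,Ey],\qquad [F^2x,E^3y]=6\lambda(\lambda-1)h .$$
Suppose $\lambda\ne0,1$. By the assumption on degrees, $(x,F^2x;Ey,E^3y)$ is a nil system. Both its rows are nonzero multiples of $(\lambda,\lambda-4)$, contrary to Theorem 1.1. ∎

## 2. Simple Lie Algebras and Algebraic Groups

### 2.1. The null component and its modules

Let $\mathfrak g_0$ satisfy (a), and write $\mathfrak g_0=\mathfrak t\oplus\bigoplus_{\alpha\in\Phi}\mathbb Fe_\alpha$. We use the following standard consequences of $p>3$ [Se, Ch. II].

- The roots are distinct and nonzero on $\mathfrak t$, and twice a root is not a weight of $\mathfrak g_0$.
- Nonzero Cartan integers and Chevalley structure constants are nonzero in $\mathbb F$.
- If $\mathfrak l$ is a nonabelian summand, every noncentral ideal of $\mathfrak l$ or of $\mathfrak l^{(1)}=[\mathfrak l,\mathfrak l]$ contains $\mathfrak l^{(1)}$.

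A positive system $\Phi^+$ determines subalgebras $\mathfrak n^\pm$ and $\mathfrak{sl}_2$-triples $(e_\alpha,h_\alpha,f_\alpha)$ for $\alpha>0$. A *highest* (*lowest*) *vector* is a nonzero $\mathfrak t$-weight vector killed by $\mathfrak n^+$ (by $\mathfrak n^-$). A *standard module* is the natural module in type A or C, or its dual. Its highest weight $\varpi$ is minuscule, and $\varpi(h_\theta)=1$ for the highest root $\theta$.

Let $G$ be the simply connected semisimple group with root system $\Phi$, maximal torus $T$ and Weyl group $W$. It acts on $\mathfrak g_0$, and $\operatorname{Lie}G$ maps onto $\mathfrak g_0^{(1)}$.

Let $V$ be a finite-dimensional irreducible $\mathfrak g_0$-module. The sum of the $\mathfrak t$-eigenspaces is a submodule, so $\mathfrak t$ acts diagonally. For $z\in\mathfrak g_0^{(1)}$, the element $z^p-z^{[p]}$ acts as a scalar $\chi(z)^p$, with $\chi$ linear. We call $V$ *restricted* if $\chi=0$.

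A restricted $V$ is a quotient of a baby Verma module. The unique maximal $\operatorname{Lie}G$-submodule of the latter is graded by the root lattice, hence $\mathfrak t$-stable. So $V$ is irreducible over $\operatorname{Lie}G$. By Curtis's theorem [Ja, II.3.15], $V$ is the simple $G$-module $L(\Lambda)$, where the coordinates of $\Lambda$ lie in $[0,p-1]$. The actions of $G$ on $V$ and $\mathfrak g_0$ are compatible. We also need two facts about rational $G$-modules.

- **(G1)** A $\operatorname{Lie}G$-submodule that is killed by all divided powers $e_\alpha^{(n)}$ with $n\ge p$ is $G$-stable. Indeed, it is stable under the root subgroups.
- **(G2)** A module generated by a vector of its largest weight $\Lambda$ has dimension at most that of the complex irreducible module of highest weight $\Lambda$ [Ja, II.2.13, II.5.11].

### 2.2. Standard gradings of classical Lie algebras

Let $\mathfrak d$ be the Lie algebra of a simple group of adjoint type, with simple roots $\alpha_0,\dots,\alpha_m$. These roots are coordinates on its Cartan subalgebra. The algebra $\mathfrak d^{(1)}$ is classical simple. It equals $\mathfrak d$ unless $\mathfrak d=\mathfrak{pgl}_{m+1}$ with $p\mid m+1$, when it has codimension one.

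The grading by the coefficient of $\alpha_0$ is a *standard grading*. We call the graded algebras $\mathfrak d$ and $\mathfrak d^{(1)}$ *classical*; they make up items 1 and 2 of the Main Theorem. They are minimal, and are isomorphic to their reverses. Their components of degree $\pm1$ are faithful irreducible modules, dual to each other.

### 2.3. The Lie algebras of Cartan type

With the notation of [St, Ch. 4], an algebra of *Cartan type* is a graded subalgebra $L$ of the naturally graded algebra $X(m;\underline n)$ that contains $X(m;\underline n)^{(\infty)}$. Here $X\in\{W,S,CS,H,CH,K\}$. The following result goes back to Kostrikin and Shafarevich [KS].

**Theorem 2.1** ([St, Prop. 2.7.3 and Lemma 5.2.3]). *Let $L$ be a finite-dimensional transitive and 1-transitive graded Lie algebra, with $V=L_{-1}\neq0$ and with $L_0$ one of $\mathfrak{gl}(V)$, $\mathfrak{sl}(V)$, $\mathfrak{csp}(V)$, $\mathfrak{sp}(V)$. Assume either that $L_-=V$, or that $L_0=\mathfrak{csp}(V)$, $L_-=V\oplus[V,V]$ and $\dim[V,V]=1$. Then $L$ is classical or of Cartan type.*

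We only compute with polynomials of degree at most $4$, so we use ordinary powers. In depth one, $v\in V$ is the constant vector field $\partial_v$. Let $\mathfrak s$ be $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$, with $\dim V\geq2$. Call a pair of nonzero elements $\xi\in V^*$, $v\in V$ *admissible* if $\xi\partial_v\in\mathfrak s$. Every $\xi\ne0$ occurs in such a pair, and $G$ is transitive on admissible pairs up to scalars. Put
$$P_j=\operatorname{span}\{\xi^{j+1}\partial_v:(\xi,v)\text{ admissible}\},\qquad j=1,2 .$$
The divergence-free fields of degree $j$ are spanned by the fields $\partial_k(g)\partial_l-\partial_l(g)\partial_k$ with $\deg g=j+2$. Such polynomials $g$ are spanned by powers of linear forms. Hence $P_j$ consists of all divergence-free fields of degree $j$ if $\mathfrak s=\mathfrak{sl}(V)$. Likewise it consists of all Hamiltonian fields of degree $j$ if $\mathfrak s=\mathfrak{sp}(V)$. In particular $[P_1,P_1]\subseteq P_2$.

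A contact algebra consists of functions of $x_1,\dots,x_{2m},t$, with
$$[f,g]=\Delta(f)\,\partial_tg-\Delta(g)\,\partial_tf+\{f,g\},\qquad \Delta=2-\textstyle\sum x_i\partial_i ,$$
where $\{\,,\}$ is the Poisson bracket in the $x_i$. Here $L_{-2}=\mathbb F1$, and $V$ is the space of linear forms in the $x_i$. We identify $P_j$ with the forms of degree $j+2$ in the $x_i$. Then $L_1=P_1\oplus tV$ and $[P_1,P_1]=P_2$.

Every algebra of Cartan type with $L_0^{(1)}=\mathfrak s$ contains $P_1$ and $P_2$. In types $S,CS,H,CH$ we have $L_1=P_1$.

### 2.4. Melikyan algebras

Let $p=5$. The simple Lie algebra $M(2;\underline n)=\mathcal O(2;\underline n)\oplus W(2;\underline n)\oplus\widetilde W(2;\underline n)$ is constructed in [St, §4.3]. We need these brackets, for $f,g\in\mathcal O$ and $D\in W$:
$$[D,f]=D(f)-2\operatorname{div}(D)f,\qquad [f,\widetilde D]=fD,\qquad [f,g]=2(f\widetilde D_g-g\widetilde D_f),$$
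where $\widetilde D_f=\partial_1(f)\widetilde\partial_2-\partial_2(f)\widetilde\partial_1$. In the natural grading, $f\partial_i$, $f$ and $f\widetilde\partial_i$ have degrees $3s-3$, $3s-2$ and $3s-1$, where $s=\deg f$.

The union $M$ of all the $M(2;\underline n)$ is transitive. Moreover $M_{\le0}\cong\mathfrak c_{\le0}$, where $\mathfrak c$ is the algebra of type $\mathrm G_2$ graded by its short simple root.

**Proposition 2.2.** *Let $L\supset\mathfrak c$ be a finite-dimensional transitive graded Lie algebra with $L_{\le1}=\mathfrak c_{\le1}$ and $L_2\ne\mathfrak c_2$. Then $L\cong M(2;\underline n)$ for some $\underline n$.*

**Proof.** Let $U$ be the universal prolongation of $\mathfrak c_{\le0}$ [T]. This is the transitive graded algebra whose positive components are defined successively as spaces of derivations of $\mathfrak c_-$. It contains every transitive algebra with nonpositive part $\mathfrak c_{\le0}$, in particular $L$ and $M$.

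The centralizer of $U_{-3}$ is stable under $\operatorname{ad}U_{-1}$ and meets $U_0=\mathfrak{gl}_2$ trivially. By transitivity it meets $U_{\ge0}$ trivially. So for $i\in\{-3,-2,-1\}$, an element of $U_{3s+i}$ is determined by the symmetric $s$-linear map $(U_{-3})^s\to U_i$ that it defines. Thus
$$\dim U_{3s+i}\le(s+1)\dim U_i=\dim M_{3s+i}.$$
Hence $U=M$, and $L\subseteq M$.

As an $\mathfrak{sl}_2$-module, $M_2$ is the sum of $\mathfrak c_2$ and an irreducible module of dimension three. So $L_2=M_2$, and $L_3\supseteq[M_1,M_2]=W(2)_1$. By Theorem 2.1, $\bigoplus_jL_{3j}$ is $W(2;\underline n)$ in suitable linear coordinates. The automorphisms of $\mathfrak c_{\le0}$ extend to $U$ and induce all of $GL(U_{-3})$. We may therefore assume that $L\cap W(2)=W(2;\underline n)$.

Now $[f,\widetilde\partial_1]=f\partial_1$ and $[1,\widetilde D]=D$ show that $L\subseteq M(2;\underline n)$. The reverse inclusion follows from
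$$[f\partial_1,x_1]-[x_1f\partial_1,1]=3f,\qquad [1,x_if]-[x_i,f]=4f\widetilde D_{x_i}.\qquad ∎$$

## 3. The Local Lie Algebra

In this section $\mathfrak g$ is a finite-dimensional graded Lie algebra satisfying (a), and $V=\mathfrak g_{-1}$. In §3.1 and §3.3 we also assume the following consequence of (b)–(d).

**(L)** *$V$ is irreducible, $\mathfrak g_1\neq0$, $\mathfrak g_0$ is faithful on $V$ and on $\mathfrak g_1$, and no nonzero element of $\mathfrak g_1$ centralizes $V$.*

We then regard $\mathfrak g_1$ as a submodule of $\mathcal H=\operatorname{Hom}(V,\mathfrak g_0)$.

### 3.1. Restrictedness

**Proposition 3.1.** *If $[V,\mathfrak g_1]\supseteq\mathfrak g_0^{(1)}$, then $V$ is restricted.*

**Proof.** Suppose that $\chi\ne0$ on $\mathfrak l^{(1)}$ for some summand $\mathfrak l$, and let $\alpha$ be a root of $\mathfrak l$. The orbits $Ge_\alpha$ and $Gh_\alpha$ both span $\mathfrak l^{(1)}$, and $G$ is an irreducible variety. After conjugating $\mathfrak t$, we may thus assume $\chi(e_\alpha)\chi(h_\alpha)\ne0$. Then $E=E_\alpha$ is invertible on $V$ and on $\mathfrak g_1$, and $h_\alpha$ has no eigenvalue in $\mathbb F_p$ on $V$.

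Choose weight vectors $v\in V$ and $y\in\mathfrak g_1$ with $[v,y]=f_\alpha$, and let $\lambda$ be the weight of $v$. For $i\in\mathbb Z$ put
$$v_i=E^iv,\qquad y_i=(-1)^iE^{1-i}y,\qquad t_i=[v_i,y_i]\in\mathfrak t .$$
The bracket $[v_i,y_j]$ has weight $(i-j)\alpha$, so it vanishes for $j=i\pm2$. Also
$$E[v_i,y_{j+1}]=[v_{i+1},y_{j+1}]-[v_i,y_j].$$
Taking $j=i+1$ gives $[v_i,y_{i+1}]=-f_\alpha$ for all $i$. Taking $j=i$ then gives $t_i=t_0-ih_\alpha$. Hence
$$R_i:=(\lambda(t_i),\alpha(t_i))=R_0-iR,\qquad\text{where } R=(\lambda(h_\alpha),2).$$

We have $R_i=0$ for at most one $i$ modulo $p$. If $R_i\ne0$, choose $j=i\pm2$ with $R_j\ne0$. The nil system $(v_i,v_j;y_i,y_j)$ has no zero row. By Theorem 1.1, its row $\big((\lambda+i\alpha)(t_i),(\lambda+j\alpha)(t_i)\big)$ is a multiple of a vector in $\mathbb F_p^2$. So the line $\mathbb FR_i$ is defined over $\mathbb F_p$.

If $R_0\in\mathbb FR$, it follows that $\mathbb FR$ is defined over $\mathbb F_p$. Otherwise $R_0+R_2=2R_1$ shows that one scalar carries both $R_0$ and $R_2$ into $\mathbb F_p^2$, and $2R=R_0-R_2$ gives the same conclusion. Thus $\lambda(h_\alpha)\in\mathbb F_p$, a contradiction. ∎

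### 3.2. Brackets of highest and lowest vectors

Here we do not assume (L). Instead we assume that the root vectors of $\mathfrak g_0$ act nilpotently on $\mathfrak g$. Each subalgebra $\mathfrak n^\pm+\mathfrak g_+$ and $\mathfrak n^\pm+\mathfrak g_-$ is then nilpotent, by the Engel–Jacobson theorem.

Let $k\ne0$. Let $x\in\mathfrak g_{-k}$ be a highest vector of weight $\Lambda$, and $y\in\mathfrak g_k$ a lowest vector of weight $-\mu$.

**Proposition 3.2.** *Suppose $[x,y]=f_\alpha$ with $\alpha>0$, and let $\Psi$ be the component of $\Phi$ containing $\alpha$. Then $\alpha$ is the highest root $\theta$ of $\Psi$, and one of the following holds:*

(i) *$\Lambda(h_\beta)=0$ for all $\beta\in\Psi$;*

(ii) *$\Psi$ has type A or C, and $\Lambda$ agrees on all $h_\beta$, $\beta\in\Phi$, with the highest weight $\varpi$ of a standard module for $\Psi$.*

**Proof.** By Lemma 1.2, $c:=\Lambda(h_\alpha)\in\{0,1\}$. Call a positive root $\beta$ *good* if $\alpha-\beta\notin\Phi^+\cup\{0\}$. For good $\beta$, the family $(E_\alpha y,e_\beta;x,f_\beta)$ is a nil system with matrix
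$$\begin{pmatrix}c&-\beta(h_\alpha)\\-\Lambda(h_\beta)&2\end{pmatrix}.$$
So Theorem 1.1 gives, for good $\beta$:
$$\text{if } c\neq0 \text{ or }\beta(h_\alpha)\ne0,\ \text{ then } c=1\text{ and }\big(2\beta(h_\alpha),\Lambda(h_\beta)\big)\in\mathcal C.\tag{3.1}$$
In particular $\beta(h_\alpha)\ne2$, and $\beta(h_\alpha)=\pm1$ forces $\Lambda(h_\beta)=c=1$.

*The root $\alpha$ is highest.* Otherwise $\alpha+\beta\in\Phi$ for some $\beta>0$. The $\alpha$-string through $\beta$ has two, three or four roots.

If it has two, then $\beta$ and $s_\alpha\beta=\alpha+\beta$ are good. So $\Lambda$ takes the value $1$ on $h_\alpha$, on $h_\beta$, and on $h_{\alpha+\beta}=h_\beta-\alpha(h_\beta)h_\alpha$. This is impossible, as $\alpha(h_\beta)\neq0$.

If it has three, its top root $\gamma$ is good and $\gamma(h_\alpha)=2$, which is impossible.

If it has four, then $\alpha$ is a short root of $\mathrm G_2$. Let $\gamma$ be one of the three highest roots $\gamma_1<\gamma_2<\gamma_3$. Some product $u$ of operators $F_\beta$ sends $f_\alpha$ to a nonzero multiple of $f_\gamma$. Then $[ux,y]=uf_\alpha$. Also $E_\gamma ux=0$, because $E_\gamma u$ has weight $\alpha>0$. Lemma 1.2 gives $(\Lambda+\alpha)(h_\gamma)\in\{2,3\}$. Since $p\geq5$, this contradicts $h_{\gamma_1}=h_{\gamma_2}+h_{\gamma_3}$.

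Thus $\alpha=\theta$.

*The case $c=0$.* Let $\beta(h_\theta)=1$. Then
$$[F_\beta x,E_\beta y]=-\Lambda(h_\beta)f_\theta,\qquad E_\theta F_\beta x=0=F_\theta E_\beta y,$$
and $F_\beta x$ has $h_\theta$-weight $-1$. Lemma 1.2 forces $\Lambda(h_\beta)=0$.

These roots $\beta$ and $\theta$ span $\mathbb R\Psi$. So if $\gamma\in\Psi$ is orthogonal to $\theta$, then $\gamma(h_\beta)\ne0$ for some such $\beta$. Now $\Lambda$ vanishes on $h_\beta$ and on $h_{s_\gamma\beta}=h_\beta-\gamma(h_\beta)h_\gamma$, hence on $h_\gamma$. This gives (i).

*The case $c=1$.* Positive roots $\beta\in\Phi$ orthogonal to $\theta$ are good, so $\Lambda(h_\beta)=0$ for them by (3.1). This gives (ii) if $\Psi$ has type $\mathrm C_m$, $m\ge1$.

In the other types, each simple root $\beta$ not orthogonal to $\theta$ is long. Hence $F_\beta E_{\theta-\beta}y=0$, while $[x,E_{\theta-\beta}y]\in\mathbb F^\times f_\beta$. By Lemma 1.2, $\Lambda(h_\beta)\in\{0,1\}$. Outside type A there is one such $\beta$, and $h_\beta$ has coefficient $2$ in $h_\theta$, contrary to $c=1$. In type A there are two, each with coefficient $1$, and (ii) follows. ∎

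If instead $[x,y]=e_\alpha$ with $\alpha>0$, we may interchange $x$ and $y$ and reverse the order of the roots. The same conclusions then hold with $\mu$ in place of $\Lambda$.

**Corollary 3.3.** *Suppose that $[x,y]\ne0$ and that $\mu$ is injective on the center of $\mathfrak g_0$.*

(i) *If $[x,y]\in\mathfrak t$, then $\mu([x,y])\ne0$.*

(ii) *If $\Phi$ is irreducible, then $\mu(h_\theta)\in\{0,1,2,3\}$.*

**Proof.** Suppose $h=[x,y]\in\mathfrak t$. For each $\beta>0$, the nil system $(y,e_\beta;x,f_\beta)$ has rows $(\mu(h),-\beta(h))$ and $(-\mu(h_\beta),2)$. If $\mu(h)=0$, Theorem 1.1 forces $\beta(h)=0$ for all $\beta$. Then $h$ is central, contrary to hypothesis. This proves (i), and $\beta=\theta$ gives (ii) in this case.

If $[x,y]$ is a root vector, Proposition 3.2 gives $\mu(h_\theta)\in\{2,3\}$ or $\mu(h_\theta)\in\{0,1\}$, according as the root is negative or positive. ∎

### 3.3. Determination of the local part

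**Theorem 3.4.** *Assume* (L). *Then one of the following holds.*

- **(C)** *The local part of $\mathfrak g$ is that of a classical graded algebra.*
- **(N)** *$\mathfrak g_0^{(1)}$ is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$ with $\dim V\ge2$, and $\mathfrak g_1$ is a $G$-submodule of $\mathcal H$ containing $P_1$.*
- **(N′)** *$\mathfrak g_1$ is irreducible, and* (N) *holds for the reverse grading.*

We may assume $\mathfrak g=\widehat{\mathfrak g}$. Until the last step of the proof we also assume that $V$ is restricted. Each derivation $E_\alpha^p$ then vanishes on the local part, hence on $\mathfrak g$, so §3.2 applies.

We shall vary the positive system. For each choice, let $x$ be the highest vector of $V$ and $\Lambda$ its $T$-weight. Since $V=U(\mathfrak n^-)x$, an $\mathfrak n^-$-invariant element $y\in\mathcal H$ is determined by $[x,y]$. Consequently every lowest vector of $\mathfrak g_1$ is a $T$-weight vector, and those of a given weight other than $-\Lambda$ are proportional.

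By faithfulness, $\Lambda$ is nonzero on every component of $\Phi$. So Proposition 3.2 leaves four kinds of lowest vector $y\in\mathfrak g_1$, up to scalars.

| kind | $[x,y]$ | consequence |
|---|---|---|
| negative | $f_\theta$ | $\Phi$ is irreducible and $\Lambda=\varpi$ |
| toral | in $\mathfrak t$ | $y$ has weight $-\Lambda$ |
| positive | $e_\theta$ | $\Phi$ is irreducible, $\Lambda=\theta+\varpi$, and $y$ has weight $-\varpi$ |
| degenerate on $\Psi$ | $e_\theta$, $\theta\in\Psi$ | the $\Psi$-part of $\Lambda$ is $\theta$, and that of the weight of $y$ is $0$ |

These are equalities of $T$-weights, because the coordinates of $\varpi$, $\theta$ and $\theta+\varpi$ lie in $[0,p-1]$.

**Lemma 3.5.** *If $V$ is standard, then $\mathfrak g_1$ is $G$-stable. If there is a negative vector, then* (N) *holds.*

**Proof.** If $V$ is standard, the weights of $\mathcal H$ take values in $[-3,3]$ on coroots, so (G1) applies. A negative vector sends $x$ to $f_\theta$ and kills $\mathfrak n^-V$. It is therefore of the form $\xi^2\partial_v$ with $(\xi,v)$ admissible, and its orbit spans $P_1$. ∎

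**Lemma 3.6.** *Suppose there is a toral vector $y$. Then it is unique up to scalars. Moreover there are an algebra $\mathfrak d$ as in §2.2 and an identification $V=\mathfrak d_{-1}$ under which $\mathfrak g_0\subseteq\mathfrak d_0$ and $\mathfrak d_1\subseteq\mathfrak g_1$. In particular, every positive system has a toral vector.*

**Proof.** Central elements of $\mathfrak g_0$ act faithfully on $V$ by scalars. So Corollary 3.3 gives $\Lambda([x,y])\ne0$ for every toral vector, which proves uniqueness.

Adjoin $e_0=y$ and $f_0=x$ to the simple root vectors $e_i,f_i$ of $\mathfrak g_0$. After rescaling $y$, this is a nil system with diagonal entries $2$. By Theorem 1.1 its matrix has finite type. It is indecomposable, because $\Lambda$ is nonzero on every component of $\Phi$. Let $\mathfrak d$ be the corresponding algebra.

The irreducible modules $V$ and $\mathfrak d_{-1}$ have the same highest weight. Identify them so that $x$ is the generator $f_0$ of $\mathfrak d$. Inside $\mathfrak{gl}(V)$, the algebras $\mathfrak g_0$ and $\mathfrak d_0$ then have the same root vectors. Each $t\in\mathfrak t$ is the Cartan element of $\mathfrak d$ with coordinates $(-\Lambda(t),\alpha_1(t),\dots,\alpha_m(t))$. Hence $\mathfrak g_0\subseteq\mathfrak d_0$.

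Finally, $y$ and the generator $e_0$ of $\mathfrak d$ are $\mathfrak n^-$-invariant and have the same bracket with $x$. So they coincide, and $\mathfrak d_1\subseteq\mathfrak g_1$. ∎

**Lemma 3.7.** *If there is a toral vector, then there is no positive or degenerate vector.*

**Proof.** Scale the toral vector $y$ so that $(y,h,x)$ is an $\mathfrak{sl}_2$-triple. Suppose $z$ is a lowest vector with $[x,z]=e_\theta$. By the table, $\Lambda(h_\theta)\in\{2,3\}$. Theorem 1.1, applied to $(y,e_\theta;x,f_\theta)$, then gives $\theta(h)=-1$.

Hence $u=[x,[x,f_\theta]]$ commutes with $y$ and has $h$-weight $-3$. It also commutes with $e_\theta$. Put $z'=z+[e_\theta,y]$ and $X=\operatorname{ad}x$. Then $[x,z']=0$ and
$$[u,z']=[u,z]=(X^2F_\theta-2XF_\theta X+F_\theta X^2)z=-2\Lambda(h_\theta)\,x\ne0 .$$
Lemma 1.2, applied to the triple $(y,h,x)$ and the vectors $u,z'$, gives $-3\in\{0,1\}$. This is false for $p>3$. ∎

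**Lemma 3.8.** *If $\mathfrak g_1$ is $T$-stable, then there is no degenerate vector.*

**Proof.** Let $y_1$ be degenerate on $\Psi$. For a simple root $\beta\in\Psi$, the vector $E_\beta y_1$ is $\mathfrak n^-$-invariant and commutes with $x$, so it is zero. Thus $y_1$ commutes with all root vectors of $\Psi$. It therefore remains a degenerate vector when the positive system is changed within $\Psi$.

By faithfulness, some weight of $\mathfrak g_1$ has a nonzero $\Psi$-part. Choose a linear function $\zeta$ on $\mathbb R\Psi$ that is negative on this part and vanishes on no root of $\Psi$. Order $\Psi$ by $\zeta$. Among the weights of $\mathfrak g_1$ whose $\Psi$-part minimizes $\zeta$, take one of least height on the other components. It carries a lowest vector $y_2$ whose weight has nonzero $\Psi$-part.

The table and Lemma 3.7 show that $y_2$ is degenerate on a component other than $\Psi$. Write $[x,y_i]=e_{\theta_i}$. The nil system $(y_1,y_2;F_{\theta_1}x,F_{\theta_2}x)$ has rows $(0,-2)$ and $(-2,0)$, contrary to Theorem 1.1. ∎

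**Proof of Theorem 3.4.**

*Step 1: $V$ is restricted and $\mathfrak g_1$ is $T$-stable.* By the four lemmas, we may assume that the lowest vectors for all positive systems are either all toral or all positive.

Let $\Pi$ be the convex hull of the $T$-weights of $\mathfrak g_1$. A vertex of $\Pi$ minimizes some linear function that vanishes on no root. So its nonzero weight vectors are lowest vectors for some positive system.

In the positive case, the vertices lie in $-W\varpi$ and have multiplicity one. All weights of $\mathcal H$ are congruent modulo the root lattice, and $\varpi$ is minuscule. So every weight of $\mathfrak g_1$ lies in $-W\varpi$ and is a vertex. An irreducible submodule of $\mathfrak g_1$ has lowest weight $-\varpi$, so it is standard and equals $\mathfrak g_1$ by dimension. When the grading and the order of the roots are reversed, $x$ becomes a negative vector. Lemma 3.5 gives (N′).

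In the toral case, the vertices lie in $-W\Lambda$. Since $\Lambda$ is the restriction of a root of $\mathfrak d$, the weights of $V$ and $\mathfrak g_1$ take values in $[-3,3]$ on coroots. Those of $\mathcal H$ take values in $[-6,6]$. As $2p>9$, (G1) shows that $\mathfrak g_1$ is $G$-stable.

The $\mathfrak n^-$-invariants of $\mathfrak g_1$ form a line of weight $-\Lambda$. So $\mathfrak g_1^*$ is generated under $\mathfrak n^-$ by a vector of weight $\Lambda$. The complex analogue of $\mathfrak d_{-1}$ is irreducible of highest weight $\Lambda$, so (G2) gives $\dim\mathfrak g_1\le\dim\mathfrak d_1$. Hence $\mathfrak g_1=\mathfrak d_1$. Finally $\mathfrak g_0$ lies between $[\mathfrak d_{-1},\mathfrak d_1]=(\mathfrak d^{(1)})_0$ and $\mathfrak d_0$, so (C) holds.

*Step 2: if $V$ is restricted, then $\mathfrak g_1$ is $T$-stable.* Choose a cocharacter of $T$ that separates the weights of $\mathcal H$. It grades $V$, $\mathfrak g_0$ and $\mathcal H$. Say that an element of the local part has *level* $\ge a$ if all its components for this grading have degree $\ge a$.

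Filter $\mathfrak g_{\pm n}$ by giving a commutator of $n$ elements of $\mathfrak g_{\pm1}$ the sum of their levels. By the Jacobi identity, this is a filtration of the Lie algebra $\mathfrak g$. The associated graded algebra is finite-dimensional. Its local part is $V\oplus\mathfrak g_0\oplus\mathfrak g_1^\circ$, where $\mathfrak g_1^\circ\subseteq\mathcal H$ is spanned by the lowest components of the elements of $\mathfrak g_1$.

The module $\mathfrak g_1^\circ$ is $T$-stable, and has the same dimension and $\mathfrak t$-weights as $\mathfrak g_1$. It is faithful, because every nonzero ideal of $\mathfrak g_0$ meets $\mathfrak t$. So Step 1 applies to it.

In case (N), $V$ is standard and Lemma 3.5 applies. In cases (C) and (N′), $\mathfrak g_1^\circ$ is irreducible. A lowest vector of $\mathfrak g_1$ is a $T$-weight vector, so it lies in $\mathfrak g_1^\circ$ and generates it. Thus $\mathfrak g_1^\circ\subseteq\mathfrak g_1$, and equality holds by dimension.

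*Step 3: $V$ is restricted.* Let $\mathfrak k=[V,\mathfrak g_1]$, an ideal of $\mathfrak g_0$. Each nonabelian summand $\mathfrak l$ either commutes with $\mathfrak k$ or satisfies $\mathfrak l^{(1)}\subseteq\mathfrak k$. Let $\mathfrak p$ be the sum of the nonabelian summands of the first kind, and let $\mathfrak q$ be its centralizer in $\mathfrak g_0$. Then $\mathfrak g_0=\mathfrak p+\mathfrak q$, the algebra $\mathfrak q$ satisfies (a), and $\mathfrak q^{(1)}\subseteq\mathfrak k\subseteq\mathfrak q$.

Write $V=N\otimes V'$, with $N$ irreducible over $\mathfrak p$ and $V'$ irreducible over $\mathfrak q$. Now $\mathfrak g_1$ is a submodule of $N^*\otimes\operatorname{Hom}(V',\mathfrak q)$. By Burnside's theorem, $\mathfrak g_1=N^*\otimes Y$ for a $\mathfrak q$-module $Y$. For dual bases $n_i$ and $n_i^*$ we have
$$[n_i\otimes v,\ n_j^*\otimes y]=\delta_{ij}\,y(v).$$

The algebra generated by $n_1\otimes V'$, $\mathfrak q$ and $n_1^*\otimes Y$ satisfies (L) and the hypothesis of Proposition 3.1. So Steps 1 and 2 apply to it. In each of the three cases there are weight vectors $v,y$ such that $y(v)$ lies in the Cartan subalgebra and does not kill $v$. In case (C), use $f_0$ and $e_0$. In case (N), use $x$ and the image of the negative vector under $E_\theta$. Case (N′) is symmetric.

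If $\dim N\ge2$, then $(n_i^*\otimes y;\,n_i\otimes v)_{i=1,2}$ is a nil system with two equal nonzero rows, which is impossible. Hence $\dim N=1$, and $\mathfrak p=0$ by faithfulness. Proposition 3.1 now applies to $\mathfrak g$ itself. ∎

From now on $\mathfrak g$ satisfies (a)–(d). Each derivation $E_\alpha^p$ vanishes on the local part, and hence on $\mathfrak g$ by (c) and (d).

## 4. The Contragredient Case

Assume (C). By minimality, $\mathfrak c=\widehat{\mathfrak g}$ is classical. In this section, roots are those of $\mathfrak c$.

### 4.1. Extending a classical algebra

**Lemma 4.1.** *If $\mathfrak g_+\ne\mathfrak c_+$, then $\mathfrak g_2\ne\mathfrak c_2$. Moreover either $\mathfrak c=\mathfrak{sl}_2$, or $p=5$ and $\mathfrak c$ has type $\mathrm G_2$ with $\alpha_0$ short.*

**Proof.** Let $k\ge2$ be least with $\mathfrak g_k\ne\mathfrak c_k$. Choose $z\in\mathfrak g_k\setminus\mathfrak c_k$ with $[\mathfrak n^-,z]\subseteq\mathfrak c$. The algebra $\mathfrak m=\mathfrak n^-\oplus\mathfrak c_-$ is generated by $f_0,\dots,f_m$, and $\operatorname{ad}z$ restricts to a derivation $\mathfrak m\to\mathfrak c$. By (c), it is not induced by an element of $\mathfrak c_k$.

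Decompose this derivation with respect to the root lattice grading of $\mathfrak c$. Some component $D$, of degree $\beta$ say, is not inner. If $Df_l\ne0$, then $\beta-\alpha_l$ is a positive root, since $k\geq2$.

Whenever $\beta=\gamma+\delta$ with $\gamma,\delta$ positive roots, write $Df_\gamma=c_\gamma e_\delta$. Then
$$D[f_\gamma,f_\delta]=c_\gamma h_\delta-c_\delta h_\gamma .\tag{4.1}$$
If $\gamma\ne\delta$, then $h_\gamma$ and $h_\delta$ are independent, because $4-\gamma(h_\delta)\delta(h_\gamma)\in\{1,2,3,4\}$.

Suppose $\beta$ is a root, and take a decomposition with $(\beta,\gamma)>0$. Subtract a multiple of $\operatorname{ad}e_\beta$ to arrange $Df_\gamma=0$. Then $Df_\beta\in\mathbb Fh_\gamma$ by (4.1). There are two cases.

- If $\beta+\gamma$ is not a root, then $0=D[f_\beta,f_\gamma]=[Df_\beta,f_\gamma]$, so $Df_\beta=0$. Now (4.1), applied to all decompositions of $\beta$, gives $Df_l=0$ for every $l$.
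- If $\beta+\gamma$ is a root, then $\mathfrak c$ has type $\mathrm G_2$ and $\beta,\gamma,\delta$ are short. So $\beta=2a+b$, where $a$ and $b$ are the short and long simple roots, and we may take $\gamma=a$. Then $Df_a=0$. Also $Df_b=0$, since $2a$ is not a root.

In both cases $D=0$, a contradiction.

So $\beta$ is not a root, and the left side of (4.1) vanishes. Hence $Df_l\ne0$ forces $\beta=2\alpha_l$. Thus $\beta=2\alpha_0$ and $k=2$. After scaling, $Df_0=e_0$ and $Df_j=0$ for $j\ne0$.

If $\mathfrak c\ne\mathfrak{sl}_2$, choose $j$ with $s=-\alpha_j(h_0)\in\{1,2,3\}$. Then
$$0=D(F_0^{s+1}f_j)=\sum_{i=0}^sF_0^{s-i}E_0F_0^if_j=\sum_{i=1}^s i(s+1-i)\,F_0^{s-1}f_j .$$
The coefficient is $1$, $4$ or $10$ for $s=1,2,3$. Hence $s=3$ and $p=5$. ∎

### 4.2. Conclusion in the contragredient case

**Theorem 4.2.** *In case* (C), *either $\mathfrak g$ is classical, or it is $W(1;\underline n)$ or $M(2;\underline n)$ with the natural grading or its reverse.*

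**Proof.** Since $\mathfrak g_1$ is irreducible, the hypotheses are preserved by reversing the grading. If $\mathfrak c$ is not one of the two exceptions in Lemma 4.1, that lemma, applied to both gradings, gives $\mathfrak g=\mathfrak c$.

Otherwise take $q,r$ with $\mathfrak g_{-q}\neq0\ne\mathfrak g_r$, and reverse the grading if necessary so that $r\ge q$. Put $L=\mathfrak c_-\oplus\mathfrak g_{\ge0}$. By Lemma 4.1, Theorem 2.1 and Proposition 2.2, $L$ is $\mathfrak c$, $W(1;\underline n)$ or $M(2;\underline n)$. In particular $L$ is simple.

The degrees of the $L$-module $\mathfrak g/L$ lie in $[-q,-2]$. So $\mathfrak g_r$ annihilates this module, and hence all of $L$ does.

Suppose $\mathfrak g\ne L$, and let $k$ be least with $\mathfrak g_{-k}\ne L_{-k}$. By (d), $L_{1-k}\ne0$, so $k\le4$. Now $L_0$ is $\mathfrak{gl}_1$ or $\mathfrak{gl}_2$, so it contains an element acting as $-1$ on $V$. By (c) and (d), this element acts as $j$ on every $\mathfrak g_j$. It therefore acts as $-k\ne0$ on $\mathfrak g_{-k}/L_{-k}$, a contradiction. ∎

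## 5. The Noncontragredient Case

Assume (N), and put $\mathfrak s=\mathfrak g_0^{(1)}$. Since $\mathfrak g_0$ normalizes $\mathfrak s$, it is one of $\mathfrak{gl}(V)$, $\mathfrak{sl}(V)$, $\mathfrak{csp}(V)$, $\mathfrak{sp}(V)$. By minimality, $G$ acts on $\widehat{\mathfrak g}$. Each $a\in P_1$ satisfies $[[a,v],w]=[[a,w],v]$ for $v,w\in V$, so $P_1$ centralizes $[V,V]$.

### 5.1. The negative part of the local subalgebra

**Proposition 5.1.** *Either $\widehat{\mathfrak g}_-=V$, or $\mathfrak g_0=\mathfrak{csp}(V)$, $\widehat{\mathfrak g}_-=V\oplus[V,V]$ and $\dim[V,V]=1$.*

**Proof.** Let $v_1,v_2\in V$ have the highest and second highest weights $\varepsilon_1,\varepsilon_2$, and put $u=[v_1,v_2]$. Let $y_0\in P_1$ be the negative vector, so that $[v_1,y_0]=f_\theta$ and $[v_2,y_0]=0$.

The space $[v_1,P_1]$ is $\mathfrak n^+$-stable and contains $f_\theta$, so it equals $\mathfrak s$. Hence some $a\in P_1$ of weight $-\varepsilon_2$ has $[a,v_1]\ne0$. Since root spaces are one-dimensional, the $\mathfrak t$-weight space of weight $-\varepsilon_2$ decomposes as
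$$\mathfrak g_1^{-\varepsilon_2}=\mathbb Fa\oplus Y,\qquad Y=\{y\in\mathfrak g_1^{-\varepsilon_2}:[y,v_1]=0\}.$$
For $y\in Y$ put $h_y=[y,v_2]\in\mathfrak t$. Then $[y,u]=-\varepsilon_1(h_y)v_1$.

Suppose $u\ne0$. As $\mathfrak n^+$ kills $u$, the nonzero space $[\mathfrak g_1,u]$ is $\mathfrak n^+$-stable, so it contains $v_1$. Since $[a,u]=0$, some $y\in Y$ has $\varepsilon_1(h_y)\ne0$.

*The case $\dim V\ge3$.* The element $b=E_\theta y_0$ satisfies $[v_1,b]=h_\theta$ and $[v_2,b]=0$. If $u\neq0$, take $y$ as above. The nil system $(b,y;v_1,v_2)$ has first row $(1,0)$ and $a_{21}\ne0$, contrary to Theorem 1.1. So $u=0$.

Now apply $G$. If $\mathfrak s=\mathfrak{sl}(V)$, we obtain $[V,V]=0$. If $\mathfrak s=\mathfrak{sp}(V)$, with form $\omega$, then orthogonal vectors commute, so $[v,w]=\omega(v,w)z$ for a fixed $z$. Every vector is orthogonal to some hyperbolic pair, so $[V,z]=0$.

*The case $\dim V=2$.* Put $z=u$, and suppose $z\ne0$. Let $y\in Y$ have $\varepsilon_1(h_y)\ne0$. Choose $g\in G$ with $gv_2=v_1$ and $gv_1=-v_2$. For the nil system $(gy,y;v_1,v_2)$, the two ratios in Theorem 1.1 both equal $-2\varepsilon_1(h_y)/\varepsilon_2(h_y)$, and they are nonzero. So they equal $1$, that is,
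$$(2\varepsilon_1+\varepsilon_2)(h_y)=0 .$$
This linear condition holds outside a hyperplane of $Y$, hence on all of $Y$. Therefore
$$[y,[v_2,z]]=(2\varepsilon_1+\varepsilon_2)(h_y)\,z=0\quad(y\in Y),\qquad [a,[v_2,z]]\in[\mathfrak s,z]=0 .$$
The other weight spaces of $\mathfrak g_1$ also commute with $[v_2,z]$, because $\widehat{\mathfrak g}_{-2}=\mathbb Fz$. By (d), $[v_2,z]=0$. Applying $g$ gives $[V,z]=0$.

*The null component.* Suppose $z\ne0$, in either case. By (d), we can choose $y\in\mathfrak g_1$ and $w\in V$ with $[[z,y],w]\ne0$. Then $[z,[y,w]]\ne0$. So $\mathfrak g_0\ne\mathfrak s$, and $\mathfrak g_0=\mathfrak{csp}(V)$. ∎

### 5.2. The negative part of $\mathfrak g$

Theorem 2.1 now applies to $L=\widehat{\mathfrak g}_-\oplus\mathfrak g_{\ge0}$. Since $\dim L_1\ge\dim P_1>\dim V$, this algebra is not classical. So it is of Cartan type.

**Lemma 5.2.** *$[\mathfrak g_{-2},P_2]=0$.*

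**Proof.** The module $P_2$ has a lowest vector $y=\xi^3\partial_v$ of weight $-\mu$ with $\mu(h_\theta)=4$. Its weights take values in $[-4,4]$ on coroots, so (G1) gives $P_2=U(\mathfrak n^+)y$. A central element acting as $c$ on $V$ acts as $-2c$ on $y$, so $\mu$ is injective on the center.

Let $N$ be the centralizer of $P_2$ in $\mathfrak g_{-2}$, and suppose $N\ne\mathfrak g_{-2}$. In the subalgebra generated by $\mathfrak g_{-2}$, $\mathfrak g_0$ and $P_2$, factor out the ideal $\sum_{i\ge0}(\operatorname{ad}\mathfrak g_{-2})^iN$. Let $x$ be a highest vector of $\mathfrak g_{-2}/N$. Then $[x,y]\ne0$, for otherwise $x$ would centralize $U(\mathfrak n^+)y=P_2$. Corollary 3.3 gives $4\in\{0,1,2,3\}$, which is false. ∎

**Theorem 5.3.** *In case* (N), *$\mathfrak g=L$. Thus $\mathfrak g$ is of Cartan type with the natural grading.*

**Proof.** Suppose not. Let $k\geq2$ be least with $\mathfrak g_{-k}\ne L_{-k}$. Choose $z\in\mathfrak g_{-k}\setminus L$ and put $D=\operatorname{ad}z$. By (d), $0\ne D\mathfrak g_1\subseteq L_{1-k}$. So either $k=2$, or $k=3$ and $L$ has type $K$.

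In both cases $DP_2=0$. For $k=2$ this is Lemma 5.2. For $k=3$ it holds because $P_2=[P_1,P_1]$ and $DP_1\subseteq\mathbb F1$, which commutes with $P_1$. Hence
$$[Da,b]=[Db,a]\qquad\text{whenever } a,b\in\mathfrak g_1\text{ and }[a,b]\in P_2.\tag{5.1}$$

*The case $k=2$.* For $a=\xi^2\partial_v$ and $b=\eta^2\partial_w$, equation (5.1) reads
$$\eta(Da)\,\eta\partial_w=\xi(Db)\,\xi\partial_v .$$
If $\xi$ and $\eta$ are independent, this forces $\eta(Da)=0$. Letting both pairs run through the admissible pairs gives $DP_1=0$. This is already a contradiction in types $S,CS,H,CH$.

In type $W$, it follows that $Da$ depends only on $\operatorname{div}a$. So for $\xi(v)=1$, the vector $D(\xi^2\partial_v)$ depends only on $\xi$. Given independent $\xi,\eta$, choose $v,w$ dual to them. Then $[a,b]=0$, so again $\eta(Da)=0$. Thus $D\mathfrak g_1=0$, a contradiction.

In type $K$, let $\xi,\eta\in V$ satisfy $\{\xi,\eta\}=0$. Then $[\eta^3,t\xi]=-\eta^3\xi\in P_2$, so (5.1) gives $\{D(t\xi),\eta\}=0$. Hence $D(t\xi)\in\mathbb F\xi$ for every $\xi$, and so $D(t\xi)=2c\,\xi$ for a constant $c$. Since $[1,t\xi]=2\xi$ and $[1,P_1]=0$, the element $z-c1$ centralizes $\mathfrak g_1$. By (d), $z=c1\in L$, a contradiction.

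*The case $k=3$.* Here $D\mathfrak g_1\subseteq\mathbb F1$. Equation (5.1) gives $[D(\xi^3),t\xi]=[D(t\xi),\xi^3]=0$, so $DP_1=0$.

Write $D(t\xi)=\psi(\xi)1$, and choose $\eta\ne0$ with $\psi(\eta)=0$. We have $[t\eta,t\xi]=\{\eta,\xi\}t^2$ and $[t\eta,t^2]=0$. Therefore
$$0=D[t\eta,[t\eta,t\xi]]=\psi(\xi)\,[t\eta,[t\eta,1]]=2\psi(\xi)\,\eta^2$$
for all $\xi$. So $D\mathfrak g_1=0$, a contradiction. ∎

### 5.3. Completion of the proof of the Main Theorem

Let $\mathfrak g$ satisfy (a)–(d). Then (L) holds, and Theorem 3.4 gives three cases.

In case (C), Theorem 4.2 places $\mathfrak g$ on the list. In case (N), Theorem 5.3 shows that $\mathfrak g$ is of Cartan type with the natural grading. In case (N′), $\mathfrak g_1$ is irreducible, so the reverse grading satisfies (a)–(d) and (N). Theorem 5.3 then shows that $\mathfrak g$ is of Cartan type with the reverse of the natural grading. ∎
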